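\documentclass[10pt,a4paper]{article}

\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}

\title{On the total mean curvature of axisymmetric surfaces:\\ a direct proof of Minkowski's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dalphin, Henrot, Masnou and Takahashi showed that $\int_\Sigma H\,dA\geqslant\sqrt{4\pi A(\Sigma)}$ for axiconvex $C^{1,1}$-surfaces, and that the same bound holds for $\int_\Sigma|H|\,dA$ on all axisymmetric $C^{1,1}$-spheres. We prove both results, with their equality cases, using only integration by parts, the concavity of the sine on $[0,\pi]$ and the inequality $a+b\geqslant 2\sqrt{ab}$. Minkowski's theorem for convex surfaces is not used. An explicit example shows that the first inequality fails without axiconvexity.
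\end{abstract}

{\bf keywords:} Minkowski inequality, total mean curvature, surface of revolution, area-preserving map

\section{Introduction}
A classical theorem of Minkowski \cite{Minkowski} bounds the total mean curvature of a closed convex surface $\Sigma\subset\R^3$ from below in terms of its area:
\begin{equation}
\label{minkowski}
\int_\Sigma H\,dA\geqslant\sqrt{4\pi A(\Sigma)},
\end{equation}
where $H=\frac12(\kappa_1+\kappa_2)$. Convex surfaces of revolution admit special proofs. One goes back to Bonnesen \cite{Bonnesen} and is presented in \cite[Appendix]{DHMT}. Another, based on Legendre expansions, was recently given by Bruna, Cuf\'i and Revent\'os \cite{BCR}.

\medskip
Dalphin, Henrot, Masnou and Takahashi \cite{DHMT} studied what remains of \eqref{minkowski} when convexity is dropped. They considered the class $\mathcal{A}_{1,1}$ of embedded axisymmetric $C^{1,1}$-surfaces homeomorphic to a sphere, and the subclass $\mathcal{A}_{1,1}^+$ of \emph{axiconvex} surfaces, along whose meridian the height is monotone. The purpose of this note is to give a direct proof of their two inequalities. The first one is:

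\begin{theorem}[{\cite[Theorem 1.1]{DHMT}}]
\label{thm_axiconvex}
Every $\Sigma\in\mathcal{A}_{1,1}^+$ satisfies
\[ \int_\Sigma H\,dA\geqslant\sqrt{4\pi A(\Sigma)}, \]
and only round spheres give equality. Thus, among axiconvex surfaces of given area, the round sphere is the only minimizer of total mean curvature.
\end{theorem}

Axiconvexity cannot simply be removed. In \cite[Theorem 1.2]{DHMT}, there are two sequences of surfaces of fixed area whose total mean curvatures tend to $-\infty$ and to $0^+$, the second sequence being axisymmetric. Axisymmetric surfaces with negative total mean curvature were later built by Scharrer and West \cite[Section 8]{SW} from meridians with many humps. For completeness we include an example of the same kind, for which no novelty is claimed. It provides both sequences at once:

\begin{theorem}
\label{thm_example}
There is $\eta>0$ such that, for any $A_0>0$ and any real $m\leqslant\eta\sqrt{A_0}$, some $\Sigma\in\mathcal{A}_{1,1}$ satisfies $A(\Sigma)=A_0$ and $\int_\Sigma H\,dA=m$.
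\end{theorem}

The bound is restored on the whole of $\mathcal{A}_{1,1}$ by taking absolute values:

\begin{theorem}[{\cite[Theorem 1.3]{DHMT}}]
\label{thm_abs}
Every $\Sigma\in\mathcal{A}_{1,1}$ satisfies
\[ \int_\Sigma |H|\,dA\geqslant\sqrt{4\pi A(\Sigma)}, \]
and only round spheres give equality. Thus, among axisymmetric surfaces of given area, the round sphere is the only minimizer of total absolute mean curvature.
\end{theorem}

In \cite{DHMT}, Theorem \ref{thm_axiconvex} is reduced to the convex case. The tangent angle of the meridian is replaced by its monotone rearrangement, the areas are compared through the Hardy--Littlewood inequality, and the equality case is then traced back through both steps. Sheng and Wang \cite{ShengWang} treat axisymmetric hypersurfaces in higher dimensions, again by reduction to convex bodies.

\medskip
Very recently, the symmetry assumption in Theorem \ref{thm_abs} was removed by Li and Li \cite{LiLi}, by Fogagnolo and Mazzieri \cite{FM}, and by Luo and Wei \cite{LuoWei}. These results are more general than those proved here, and they need heavier tools (see Table \ref{table1}). The short proof in \cite{LuoWei}, for instance, relies on the regularity of outward-minimizing hulls, on Topping's mean-width estimate \cite{Topping}, on Linhart's circumradius inequality and on Minkowski's theorem itself.

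\medskip
Our argument makes no reduction to the convex case. We send each parallel of $\Sigma$ to the parallel of the round sphere of the same area which cuts off the same amount of area. If $\varphi$ is the polar angle of the latter, we show that replacing the tangent angle by $\varphi$ in the integral for total mean curvature can only decrease it. The two terms of the new integrand have a known product, and the inequality of arithmetic and geometric means concludes.

\medskip
Several ingredients come from earlier work. The combination of a measure-preserving map, an integration by parts and the inequality of means is that of Knothe \cite{Knothe} and Gromov \cite{Gromov} for the isoperimetric inequality. Castillon \cite{Castillon} used transport to bound total absolute mean curvature, with a non-sharp constant. Our tangent-line inequality is the positivity of a Weierstrass excess function, and Weierstrass's method was applied to Bonnesen-type inequalities by Heil \cite{Heil}. The closest argument is the Bonnesen-type proof in \cite[Appendix]{DHMT}, which compares the tangent angle with a multiple of arc length and leaves a remainder whose sign depends on the Gaussian curvature. Finally, Formula \eqref{parts} and the folding of the angle in Section \ref{sec_abs} are taken from \cite{DHMT}, and we prove them again. What is new, as far as we know, is the comparison with $\varphi$, whose remainder is non-negative without convexity.

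\medskip
Section \ref{sec_not} fixes the notation. Theorems \ref{thm_axiconvex}, \ref{thm_example} and \ref{thm_abs} are proved in Sections \ref{sec_axi}, \ref{sec_example} and \ref{sec_abs}. Section \ref{sec_example} is not used anywhere else.

\begin{table}[ht]
\centering
\begin{tabular}{|l|p{7.2cm}|l|}
\hline
\textbf{Class of surfaces} & \textbf{Main tools} & \textbf{Proof}\\
\hline
axisymmetric spheres & rearrangement, Hardy--Littlewood inequality, convex case, folding & \cite{DHMT}\\
\hline
closed embedded & Morse theory, obstacle problem and spectral inequality on $\mathbb{S}^2$ & \cite{LiLi}\\
\hline
closed embedded & mean-convex or outward-minimizing hull, integral geometry, convex case & \cite{FM}, \cite{LuoWei}\\
\hline
\hline
axisymmetric spheres & concavity of the sine, $a+b\geqslant2\sqrt{ab}$, folding & Sections \ref{sec_axi}, \ref{sec_abs}\\
\hline
\end{tabular}
\caption{proofs of $\int_\Sigma|H|\,dA\geqslant\sqrt{4\pi A(\Sigma)}$.}
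\label{table1}
\end{table}

\section{Definitions and notation}
\label{sec_not}
We work with the same classes as \cite[Section 2]{DHMT}. A Lipschitz function $\theta:[0,L]\to\R$ is the tangent angle of the unit-speed curve $\gamma=(x,z)$ given by
\[ x(s)=\int_0^s\cos\theta(t)\,dt,\qquad z(s)=\int_0^s\sin\theta(t)\,dt. \]
Let $\Sigma$ be the surface swept out by $\gamma$ when it turns around the $z$-axis.

\begin{definition}
We write $\Sigma\in\mathcal{A}_{1,1}$ when:
\begin{itemize}
\item[(i)] $\theta(0)=0$ and $\theta(L)=\pi$;
\item[(ii)] $x(L)=0$ and $z(L)>0$;
\item[(iii)] $x>0$ on $]0,L[$ and $\gamma$ is injective.
\end{itemize}
We write $\Sigma\in\mathcal{A}_{1,1}^+$, and call $\Sigma$ axiconvex, when in addition $0\leqslant\theta\leqslant\pi$.
\end{definition}

For the outer normal, the principal curvatures are $\sin\theta/x$ and $\dot\theta$ almost everywhere, and the area element is $2\pi x\,ds$. Hence
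\begin{equation}
\label{formulas}
A(\Sigma)=2\pi\int_0^L x\,ds,\qquad H\,dA=\pi\,(\sin\theta+x\dot\theta)\,ds.
\end{equation}
Since $\dot x=\cos\theta$ and $x$ vanishes at both ends, an integration by parts gives
\begin{equation}
\label{parts}
\int_0^L(\sin\theta+x\dot\theta)\,ds=\int_0^L(\sin\theta-\theta\cos\theta)\,ds.
\end{equation}
The round sphere of radius $R$ corresponds to $L=\pi R$ and $\theta(s)=s/R$. It has $H=1/R$ and area $4\pi R^2$, so it gives equality in Theorems \ref{thm_axiconvex} and \ref{thm_abs}.

\section{Proof of Theorem \ref{thm_axiconvex}}
\label{sec_axi}
Both inequalities follow from one statement about functions of one variable.

\begin{proposition}
\label{prop_main}
Let $\theta:[0,L]\to[0,\pi]$ be Lipschitz. Assume that $x(s)=\int_0^s\cos\theta\,dt$ is positive on $]0,L[$ and vanishes at $L$, and define $R>0$ by $\int_0^Lx\,ds=2R^2$. Then
\[ \int_0^L(\sin\theta+x\dot\theta)\,ds\geqslant4R. \]
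If equality holds, then $L=\pi R$ and $\theta(s)=s/R$ on $[0,L]$.
\end{proposition}

\begin{proof}
\textbf{Step 1:} the comparison angle.

\medskip
Define $\varphi:[0,L]\to[0,\pi]$ by
\[ R^2\big(1-\cos\varphi(s)\big)=\int_0^sx(t)\,dt. \]
The function $\varphi$ is continuous and increases from $0$ to $\pi$. On $]0,L[$ it is of class $C^1$, with
\begin{equation}
\label{jacobian}
R^2\,\dot\varphi\,\sin\varphi=x.
\end{equation}

\noindent\textbf{Step 2:} the inequality.

\medskip
On $[0,\pi]$ the sine lies below its tangent lines, so $\sin\varphi\leqslant\sin\theta+(\varphi-\theta)\cos\theta$. Starting from \eqref{parts}, we obtain
\begin{align}
\int_0^L(\sin\theta+x\dot\theta)\,ds
&=\int_0^L(\sin\theta-\theta\cos\theta)\,ds\notag\\
&\geqslant\int_0^L(\sin\varphi-\varphi\cos\theta)\,ds\label{concavity}\\
&=\int_0^L(\sin\varphi+x\dot\varphi)\,ds\notag\\
&\geqslant2\int_0^L\sqrt{x\,\dot\varphi\,\sin\varphi}\,ds=\frac2R\int_0^Lx\,ds=4R.\label{means}
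\end{align}
The third line is an integration by parts, which is legitimate because $x\dot\varphi\geqslant0$ and $x\varphi$ tends to $0$ at both ends. The last line uses \eqref{jacobian}.

\medskip
\noindent\textbf{Step 3:} the equality case.

\medskip
All the integrands compared in \eqref{concavity} and \eqref{means} are continuous on $]0,L[$. The sine being strictly concave on $[0,\pi]$, equality in \eqref{concavity} forces $\theta=\varphi$. Equality in \eqref{means} forces $\sin\varphi=x\dot\varphi$, and then \eqref{jacobian} reads $R\dot\varphi=1$. Hence $\theta(s)=\varphi(s)=s/R$, and $\varphi(L)=\pi$ gives $L=\pi R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_axiconvex}]
Apply Proposition \ref{prop_main} to the tangent angle of $\Sigma$. By \eqref{formulas}, we have $A(\Sigma)=4\pi R^2$ and $\int_\Sigma H\,dA\geqslant4\pi R=\sqrt{4\pi A(\Sigma)}$. In case of equality, $\theta(s)=s/R$ and $\Sigma$ is a round sphere.
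\end{proof}

\begin{remark}
The proof gives the deficit of an axiconvex surface exactly, as a sum of two non-negative terms:
\[ \int_\Sigma H\,dA-\sqrt{4\pi A(\Sigma)}=\pi\int_0^L\big[\sin\theta+(\varphi-\theta)\cos\theta-\sin\varphi\big]ds+\pi\int_0^L\big(\sqrt{\sin\varphi}-\sqrt{x\dot\varphi}\,\big)^2ds. \]
\end{remark}

\section{Proof of Theorem \ref{thm_example}}
\label{sec_example}
The example is a solid cylinder containing $N$ thin circular cavities, joined to the outside by an axial well.

\begin{proof}[Proof of Theorem \ref{thm_example}]
Let $N\geqslant1$, $\delta=\frac1{2N+2}$ and $t\in[\delta,1]$. Consider the polygonal line issued from the origin whose successive sides, written as (angle, length), are
\[ (0,3),\ (\tfrac\pi2,1),\ (\pi,2),\quad
\underbrace{(\tfrac{3\pi}2,\delta),\ (2\pi,t),\ (\tfrac{3\pi}2,\delta),\ (\pi,t)}_{\text{repeated $N$ times}},\quad
(\tfrac{3\pi}2,\delta),\ (\pi,1). \]
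It ends at the point $(0,\delta)$, has length at most $8+2Nt$, and satisfies $0<x\leqslant3$ away from its ends. Non-adjacent sides are at distance at least $\delta$ from each other. Replacing each of the $4N+4$ corners by a tangent quarter circle of radius $\delta^2$ therefore gives a shorter simple curve, which generates a surface $\Sigma_{N,t}\in\mathcal{A}_{1,1}$.

\medskip
At the angles $0,\frac\pi2,\pi,\frac{3\pi}2,2\pi$, the function $\sin\theta-\theta\cos\theta$ takes the values $0,1,\pi,-1,-2\pi$. Its integral along the polygonal line is thus $\delta+\pi(3-Nt)$, and rounding the corners changes this by $O(N\delta^2)$. From \eqref{formulas} and \eqref{parts}, uniformly in $t$,
\[ \int_{\Sigma_{N,t}}H\,dA=\pi^2(3-Nt)+O(1/N),\qquad A(\Sigma_{N,t})\leqslant12\pi(4+Nt). \]
The ratio $Q_N(t)=A(\Sigma_{N,t})^{-1/2}\int_{\Sigma_{N,t}}H\,dA$ is continuous in $t$. It satisfies $Q_N(\delta)>0$ for large $N$, and $Q_N(1)\to-\infty$ as $N\to\infty$. By the intermediate value theorem, these ratios cover an interval $]-\infty,\eta]$ with $\eta>0$. A dilation leaves the ratio unchanged and brings the area to $A_0$.
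\end{proof}

\section{Proof of Theorem \ref{thm_abs}}
\label{sec_abs}
Let $\Sigma\in\mathcal{A}_{1,1}$ have tangent angle $\theta$. Following \cite[Section 6]{DHMT}, in the form used by Miura \cite{Miura}, we fold this angle into $[0,\pi]$ by setting
\[ \psi(s)=\operatorname{dist}\big(\theta(s),2\pi\mathbb{Z}\big). \]
The function $\psi$ is Lipschitz and $\cos\psi=\cos\theta$. So $\psi$ satisfies the hypotheses of Proposition \ref{prop_main} with the same function $x$, and $A(\Sigma)=4\pi R^2$.

\begin{proof}[Proof of Theorem \ref{thm_abs}]
\textbf{Step 1:} the inequality.

\medskip
At every $s\in\,]0,L[$ where $\theta$ and $\psi$ are differentiable, we have
\[ |\sin\theta+x\dot\theta|\geqslant\sin\psi+x\dot\psi. \]
Indeed, if $\theta(s)\notin\pi\mathbb{Z}$, then $\psi=\pm\theta+2k\pi$ near $s$ for some integer $k$, and the right-hand side is $\pm(\sin\theta+x\dot\theta)$. Otherwise $\psi(s)\in\{0,\pi\}$ is an extreme value of $\psi$, and the right-hand side vanishes. By \eqref{formulas} and Proposition \ref{prop_main},
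\[ \int_\Sigma|H|\,dA\geqslant\pi\int_0^L(\sin\psi+x\dot\psi)\,ds\geqslant4\pi R=\sqrt{4\pi A(\Sigma)}. \]

\noindent\textbf{Step 2:} the equality case.

\medskip
If equality holds, then $L=\pi R$ and $\psi(s)=s/R$, so $\theta$ does not meet $\pi\mathbb{Z}$ on $]0,L[$. Since $\theta$ is continuous with $\theta(0)=0$ and $\theta(L)=\pi$, it takes its values in $[0,\pi]$. Hence $\theta(s)=\psi(s)=s/R$, and $\Sigma$ is a round sphere.
\end{proof}

\end{document}
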